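\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\F}{\mathbb F}

\title[Three values suffice]{Symmetry groups of Boolean functions:\\ three values suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetry groups of Boolean functions, automorphism groups of hypergraphs, relation groups, orbit closed groups, simple groups.}

\begin{document}

\begin{abstract}
The symmetry groups of Boolean functions with arbitrarily many values are the \emph{orbit closed} permutation groups. Those of two-valued functions are the \emph{relation groups}. We prove that three values always suffice, and that two values fail for infinitely many groups. An orbit closed group that is not a relation group exists with prescribed orbit lengths if and only if all the lengths are divisible by $4$. Exactly one such group is simple, and exactly one is primitive. In both cases it is $PSL(2,7)$ on eight points, which corrects the earlier classifications.
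\end{abstract}

\maketitle

\section{Introduction}

A permutation group need not be the full automorphism group of a hypergraph on its own set of points. The obvious obstruction is that a larger group may have the same orbits on subsets, as $S_n$ does for $A_n$. In this paper we ask how far this is from being the only obstruction.

A \emph{$k$-valued Boolean function} on a finite set $\Omega$ is a map $f$ from the power set $P(\Omega)$ to $\{0,\ldots,k-1\}$. Its \emph{symmetry group} consists of the permutations $g$ with $f(xg)=f(x)$ for all $x\subseteq\Omega$. These groups form the class $BGR(k)$, and $BGR$ is the union of the chain
$$BGR(2)\subseteq BGR(3)\subseteq BGR(4)\subseteq\cdots$$
The members of $BGR(2)$ are the automorphism groups of hypergraphs, or \emph{relation groups}. The members of $BGR$ are the \emph{orbit closed} groups: those that no larger group matches in its orbits on $P(\Omega)$.

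Clote and Kranakis \cite{CK} stated that $BGR=BGR(2)$. Kisielewicz \cite{Ki} showed that the Klein four-group $K_4$ lies in $BGR(3)\setminus BGR(2)$. Dalla Volta and Siemons \cite{DS} claimed infinitely many further examples among wreath products, but Grech and Kisielewicz \cite{GK} report that this construction yields none. They record $K_4$ as the only example known, and ask whether there are only a few. As far as we know, it has also been open whether the chain above terminates at all.

The positive results concern special classes. Primitive groups are treated in \cite{DS,Sp}, and subgroups of direct sums of regular groups in \cite{GK1}. The main theorem of \cite{GK} treats groups that are simple as abstract groups, and asserts that each of them is either in $BGR(2)$ or outside $BGR$. See also the later paper \cite{GK2}.

We settle both questions for all finite permutation groups. Our main result, Theorem~\ref{th:main}, is that
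$$BGR=BGR(3).$$
The number $3$ is best possible, and not just because of sporadic groups. The class $BGR\setminus BGR(2)$ is infinite, and Theorem~\ref{th:orbits} determines the orbit lengths that occur in it. In particular, an orbit closed group is a relation group as soon as one of its orbits has length not divisible by $4$. Theorem~\ref{th:simple} returns to simple and primitive groups. It shows that \cite[Theorem~6.1]{GK} and \cite[Theorem~4.2]{DS} both overlook $PSL(2,7)$ of degree $8$, and that this is the only group of either kind in $BGR\setminus BGR(2)$. We do not obtain a complete list of the groups in $BGR\setminus BGR(2)$.

After the prerequisites, Section~\ref{s:ex} presents the groups that need three values. Section~\ref{s:tight} explains the number $3$: if two groups $G\le W$ have the same orbits on all sets of size different from $|\Omega|/2$, then an orbit of $W$ splits into at most three orbits of $G$. In Sections~\ref{s:sch}--\ref{s:intr} we construct, by induction on the degree, a relation that reduces every group to this situation. The theorems are collected in Section~\ref{s:res}.

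The classification of finite simple groups enters through the results quoted in Section~\ref{s:pre}. We use published tables of primitive groups and of maximal subgroups, but no new computer calculations.

\section{Prerequisites}\label{s:pre}

Throughout, $G\le Sym(\Omega)$ and $n=|\Omega|$. Permutations act on the right. For $x\subseteq\Omega$ we write $x^c$ for the complement, $x^G$ for the orbit, and $G_x$ for the setwise stabilizer. We put $G_{x,y}=G_x\cap G_y$. The parallel action of $G$ on $r$ copies of $\Omega$ is denoted $G^{(r)}$. A \emph{relation} is a family of subsets.

A set $x$ is \emph{small}, \emph{middle} or \emph{large} according as $|x|$ is less than, equal to, or greater than $n/2$. It \emph{halves} a set $\Lambda$ if $|x\cap\Lambda|=|\Lambda|/2$. It is \emph{balanced} if it halves every orbit of $G$.

A permutation $w$ \emph{respects} $x$ if $xw\in x^G$. Thus $G$ is orbit closed if and only if it contains every permutation that respects all sets. If $G\le W$, then $x^G=x^W$ is equivalent to $W=W_xG$, and in that case $[W:G]$ divides $|W_x|$.

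\begin{Theorem}[Spiga {\cite[Theorem~1.1]{Sp}}]\label{th:sp}
A primitive group $G\ne A_n$ is the full automorphism group of a relation $x^G$, for some set $x$, unless it is one of the following:
\begin{itemize}
\item[] $n=5$: $C_5$, $AGL(1,5)$; \quad $n=6$: $PGL(2,5)$; \quad $n=7$: $C_7$, $7{:}3$;
\item[] $n=8$: $AGL(1,8)$, $A\Gamma L(1,8)$, $PSL(2,7)$;
\item[] $n=9$: $3^2{:}4$, $AGL(1,9)$, $3^2{:}Q_8$, $ASL(2,3)$, $PSL(2,8)$, $P\Gamma L(2,8)$;
\item[] $n=10$: $PSL(2,9)$, $PGL(2,9)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Mar\'oti {\cite[Corollaries~1.1 and~1.4]{Ma}}]\label{th:ma}
Let $G$ be primitive and not contain $A_n$. Then $|G|<50n^{\sqrt n}$. If moreover $G$ is simple and $|G|>2^{n-1}$, then $G$ is isomorphic to an alternating group, $PSL(2,7)$, $PSL(2,8)$, $PSL(3,3)$, $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$.
\end{Theorem}

A $j$-homogeneous group with $5\le j\le n/2$ is $j$-transitive \cite{LW}. Hence it contains $A_n$, or else $j=5$ and it is $M_{12}$ or $M_{24}$ (see \cite{DM}).

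\begin{Lemma}\label{l:list}
Let $G$ be a primitive group not containing $A_n$, with $4\mid n$ and $|G|\ge 2^{n/2-1}$. Then $G$ appears in the following list.
\begin{center}
\begin{tabular}{r|l}
$8$ & $AGL(1,8)$, $A\Gamma L(1,8)$, $AGL(3,2)$, $PSL(2,7)$, $PGL(2,7)$\\
$12$ & $PSL(2,11)$, $PGL(2,11)$, $M_{11}$, $M_{12}$\\
$16$ & subgroups of $AGL(4,2)$ containing the translations\\
$20$ & $PSL(2,19)$, $PGL(2,19)$\\
$24$ & $PSL(2,23)$, $PGL(2,23)$, $M_{24}$\\
$28$ & $PSL(2,27)\le G\le P\Gamma L(2,27)$, $P\Gamma U(3,3)$, $A_8$, $S_8$, $Sp(6,2)$\\
$32$ & $AGL(5,2)$\\
$36$ & $A_9$, $S_9$, $Sp(6,2)$, $A_6\times A_6< G\le S_6\wr S_2$\\
$40$ & $PSL(4,3)$, $PGL(4,3)$\\
$64$ & $AGL(6,2)$, $S_8\wr S_2$
\end{tabular}
\end{center}
\end{Lemma}

\begin{proof}
Theorem~\ref{th:ma} gives $n<300$, and \cite[Theorem~1.1]{Ma} cuts this to $n\le92$. The list is then read off from the tables of primitive groups \cite{DM,RD}.
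\end{proof}

\section{Groups that need three values}\label{s:ex}

Let $\Omega=\F_4\times\{1,\ldots,m\}$, with blocks $B_i=\F_4\times\{i\}$. For $P\le S_m$, let $E(P)$ be the group of all maps
$$(t,i)\mapsto(a_it+c_i,\ i\pi),\qquad a_i,c_i\in\F_4,\quad a_1a_2\cdots a_m=1,\quad \pi\in P.$$
For $m=1$ this is $K_4$.

\begin{Proposition}\label{p:E}
Suppose that $P$ contains every permutation preserving all orbits of $P$ on $\{0,1,2,3,4\}^m$; for example, let $P$ be orbit closed. Then $E(P)\in BGR\setminus BGR(2)$.
\end{Proposition}

\begin{proof}
The \emph{profile} of a set $x$ is the sequence of the numbers $|x\cap B_i|$. The \emph{direction} of a pair $\{s,t\}\subseteq\F_4$ is $s+t$. If $x$ halves every block, let $\delta(x)\in\F_4^*$ be the product of the directions of its $m$ parts.

The group $AGL(1,4)$ is transitive on the subsets of each size. The stabilizer of a subset of size different from $2$ contains maps with every multiplier $a$. Hence the orbit of a set with profile different from $(2,\ldots,2)$ is determined by the $P$-orbit of its profile. The map $t\mapsto at+c$ multiplies directions by $a$, and the translations are transitive on the pairs of a given direction. So the sets with profile $(2,\ldots,2)$ form three orbits, one for each value of $\delta$.

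Let $w$ respect all sets. It permutes the blocks, and by assumption the induced permutation lies in $P$. Since $S_4=A\Gamma L(1,4)$, it acts on the $i$-th block by $t\mapsto a_it^{e_i}+c_i$ with $e_i\in\{1,2\}$. As $w$ preserves $\delta$, we have $\prod a_id_i^{e_i}=\prod d_i$ for all $d_i\in\F_4^*$. This forces $\prod a_i=1$ and $e_1=\cdots=e_m=1$. Thus $E(P)$ is orbit closed.

A two-valued function invariant under $E(P)$ takes the same value on two of the three $\delta$-classes. Apply $t\mapsto t^2$ in every block, and then multiply the first block by $a\in\F_4^*$. This preserves profiles and sends $\delta$ to $a\delta^2$. For a suitable $a$ it interchanges those two classes. It then preserves the function, but is not in $E(P)$.
\end{proof}

The second example rests on classical facts about the projective line over $\F_7$.

\begin{Proposition}\label{p:psl}
The group $G=PSL(2,7)$ of degree $8$ is in $BGR\setminus BGR(2)$.
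\end{Proposition}

\begin{proof}
The group $G$ is transitive on the sets of each size other than $4$. On $4$-sets, $PGL(2,7)$ has two orbits. The harmonic quadruples form one, of length $42$. It does not split under $G$, because $t\mapsto-t$ fixes $\{0,\infty,1,-1\}$ and is not in $G$. The other has length $28$ and stabilizer $A_4\le G$, so it splits into two orbits of length $14$.

Each of these two covers every triple exactly once. It is therefore the system of planes of an affine space $AG(3,2)$, with automorphism group $AGL(3,2)$.

On $4$-sets, an invariant two-valued function is constant or singles out one of the three orbits. So it is preserved by $PGL(2,7)$ or by a copy of $AGL(3,2)$, and $G\notin BGR(2)$.

The group $AGL(3,2)$ is transitive on the $56$ quadruples that are not planes. So the permutations preserving both systems form a proper subgroup of $AGL(3,2)$ containing $G$. But $G$ complements the minimal normal subgroup $2^3$, and hence is maximal. Thus $G$ is orbit closed.
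\end{proof}

\section{Groups with almost the same orbits}\label{s:tight}

For $G\le W\le Sym(\Omega)$, let $s(x)$ be the number of $G$-orbits in $x^W$. We call the pair $(G,W)$ \emph{tight} if $s(x)=1$ for every set $x$ that is not middle.

\begin{Proposition}\label{p:tight}
If $(G,W)$ is tight, then $s(x)\le3$ for all $x$. If $s(x)=3$ for some $x$, then all orbits of $G$ on $\Omega$ have length divisible by $4$, and $|G|\ge2^{n/2-1}$. If in addition $W$ is primitive, then $G=K_4$ with $n=4$, or $G=PSL(2,7)$ with $n=8$.
\end{Proposition}

The first lemma uses the argument of Frankl and Pach \cite{FP} for null designs.

\begin{Lemma}\label{l:null}
If $(G,W)$ is tight and $s(x)\ge3$, then $4\mid n$ and $|G|\ge2^{n/2-1}$.
\end{Lemma}

\begin{proof}
We have $n=2k$ with $k=|x|$. Let $O_1=x^G$, and let $O_2$ be another $G$-orbit in $x^W$. Define $F$ to be $1/|O_1|$ on $O_1$, $-1/|O_2|$ on $O_2$, and $0$ elsewhere. Put $F^*(y)=\sum_{v\supseteq y}F(v)$.

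If $|y|<k$, then $F^*$ is constant on $y^G=y^W$. Every member of $x^W$ contains the same number of members of $y^W$, so the sum of $F^*$ over $y^W$ is a multiple of $\sum_vF(v)=0$. Hence $F^*(y)=0$. By inclusion and exclusion, for every $a\subseteq x$,
$$\sum_{v\cap x=a}F(v)=\sum_{a\subseteq y\subseteq x}(-1)^{|y|-|a|}F^*(y)=(-1)^{k-|a|}F(x).$$
So whenever $k-|a|$ is even, some member of $O_1$ meets $x$ exactly in $a$. This gives $|G|\ge|O_1|\ge2^{k-1}$.

For $a=\varnothing$ the identity reads $F(x^c)=(-1)^kF(x)$. If $k$ were odd, $x^c$ would lie in $O_2$ for every choice of $O_2$, contrary to $s(x)\ge3$.
\end{proof}

\begin{Lemma}\label{l:prim}
Let $(G,W)$ be tight, $W$ primitive, and $s(x)\ge3$. Then $s(x)=3$, and $G$ is $K_4$ of degree $4$ or $PSL(2,7)$ of degree $8$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:null}, $4\mid n$. The group $G$ is transitive. If $n=4$, every orbit on pairs contains a pair through a given point. So there are at most three such orbits, and three only for $K_4$.

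Let $n\ge8$. Then $G$ and $W$ have the same orbits on pairs, so $G$ is primitive. The index $d=[W:G]$ is at least $3$, so $G$ does not contain $A_n$, and it is listed in Lemma~\ref{l:list}. For $n=8$, the group $PSL(2,7)$ has three orbits on $4$-sets, and the other four groups have two.

It remains to exclude $n\ge12$. If $W\ge A_n$, then $G$ is $(n/2-1)$-homogeneous. Hence $G=M_{12}$, which has only two orbits on $6$-sets. So $W$ is in the list as well. Recall that $d$ divides $|W_y|$ whenever $y$ is not middle.

\emph{Case 1: $n=20,32,40,64$.} The orders of the listed groups allow no inclusion of index at least $3$.

\emph{Case 2: $n=12,24$.} An inclusion of index at least $3$ requires $W=M_{12}$ or $M_{24}$; note that the subgroups $PSL(2,11)$ of $M_{11}$ fix one of the $12$ points. Then $G$ is $5$-homogeneous, so $G=W$, a contradiction.

\emph{Case 3: $n=28,36$.} If $W=Sp(6,2)$, then $G$ is $2$-homogeneous. For $n=36$ no other listed group is. For $n=28$ the other $2$-homogeneous groups have order prime to $5$, whereas $W$ has an orbit of $1260$ triples. Two possibilities are left.

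If $W\le S_6\wr S_2$, the $15$-element set $\{(i,j):1\le i,j\le6,\ i+j\le6\}$ has a stabilizer of order at most $2$. So $d\le2$.

If $W\le P\Gamma L(2,27)$, then $3\mid d$, so every $4$-set is fixed by an element of order $3$. We may take this element to be linear or to induce $t\mapsto t^3$ on the field. The cross-ratio $\lambda$ of the set then satisfies $\lambda=-1$ or $\lambda^3\in\{\lambda,\,1/(1-\lambda),\,1-1/\lambda\}$. This holds for at most $11$ of the $25$ possible values of $\lambda$.

\emph{Case 4: $n=16$.} Here $W=V{:}H$, where $V=\F_2^4$ and $H$ is an irreducible subgroup of $GL(4,2)\cong A_8$. For a quadratic form $Q$ of plus type, let $y_Q$ consist of $0$ and the six vectors with $Q(v)=1$. These seven vectors have sum $0$, so the stabilizer of $y_Q$ in $AGL(4,2)$ fixes $0$ and equals $O_4^+(2)$. This group of order $72$ is the normalizer of a Sylow $3$-subgroup of $A_8$. That is, it is the stabilizer of a partition of the eight letters into parts of sizes $2,3,3$. Hence $d$ divides the order of the stabilizer in $H$ of every such partition.

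By the lists of maximal subgroups in \cite{At}, $H$ is $A_7$ or $A_8$, or it preserves a set of letters $\{a,b\}$ or $\{a,b,c\}$. Denote the other letters by digits.
\begin{itemize}
\item In the stabilizer of $\{a,b\}$ in $A_8$, the partitions $1a|23b|456$ and $12|34a|56b$ have stabilizers of orders $6$ and $8$.
\item In the stabilizer of $\{a,b,c\}$, the partitions $1a|2bc|345$ and $12|34a|5bc$ have stabilizers of orders $6$ and $4$.
\end{itemize}
In both cases $d\le2$. If $H\ge A_7$, then $d\mid72$ gives $35\mid|G|$. As $G$ is itself a primitive affine group, $G=V{:}A_7$ and $W=V{:}A_8$. But $A_8$ is transitive on the partitions and $A_7$ is not. So the sets $y_Q$ form a $W$-orbit that splits under $G$, a contradiction.
\end{proof}

The next lemma passes to a smaller degree. It does not assume that $(G,W)$ is tight.

\begin{Lemma}\label{l:chart}
Let $G\le W$, and let a subgroup $W'\le W$ act on a nonempty set $\Lambda$. Suppose that $W'_yG=W$ whenever $y\subseteq\Lambda$ does not halve $\Lambda$. Then $G'=G\cap W'$ and $W'$ induce a tight pair on $\Lambda$. If $W'_{y_0}\le W_x$ for some $y_0\subseteq\Lambda$, then $s(x)$ is at most the number of $G'$-orbits in $y_0^{W'}$.
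\end{Lemma}

\begin{proof}
From $W'_yG=W$ we get $W'_yG'=W'$, which is tightness. The case $y=\varnothing$ gives $W'G=W$. So every double coset $W_xwG$ has a representative $w\in W'$, and it then contains $W'_{y_0}wG'$. These double cosets count the orbits in question.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
We prove $s(x)\le3$ by induction on $n$. Lemma~\ref{l:prim} covers primitive $W$. In each of the other cases we apply Lemma~\ref{l:chart} with $|\Lambda|<n$.

Suppose that $W$ is intransitive. Let $\Lambda$ be any orbit, $z=x\setminus\Lambda$, and $W'=W_z$. For $y\subseteq\Lambda$, the group $W'_y$ is the stabilizer in $W$ of $z\cup y$, and also of $z\cup(\Lambda\setminus y)$. If $y$ does not halve $\Lambda$, these sets differ in size, so one of them is not middle. Thus the lemma applies with $y_0=x\cap\Lambda$. If $s(x)=3$, Lemma~\ref{l:null} for the induced pair also gives $4\mid|\Lambda|$.

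Suppose that $W$ is transitive, with nontrivial blocks of size $b$, and that $x$ does not halve all of them. Choose $j<b/2$ such that the set $\Lambda$ of blocks meeting $x$ in $j$ or $b-j$ points is nonempty. For $y\subseteq\Lambda$, define $x(y)$ to agree with $x$ outside these blocks. On a block $B\in\Lambda$, let it be the larger of $B\cap x$ and $B\setminus x$ if $B\in y$, and the smaller otherwise. Put $W'=W_{x(\varnothing)}$. Then $W'_y=W_{x(y)}=W_{x(\Lambda\setminus y)}$, and the last two sets differ in size unless $y$ halves $\Lambda$. The lemma applies, since $x$ is one of the sets $x(y)$.

Finally, suppose that $x$ halves every block. Let $\Lambda$ be one block, $z=x\setminus\Lambda$, and $W'=W_{\Lambda,z}$. If $y\subseteq\Lambda$ does not halve $\Lambda$, then $z\cup y$ is not middle, and $\Lambda$ is the only block it does not halve. So $W'_y=W_{z\cup y}$, and the lemma applies with $y_0=x\cap\Lambda$.

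The remaining assertions follow from Lemmas~\ref{l:null} and~\ref{l:prim}.
\end{proof}

\section{Schemes}\label{s:sch}

We now look for a relation that determines all orbits of $G$, except for some orbits of balanced sets on which its values are left free.

Let $\Sigma\subseteq\Omega$ be a union of orbits of $G$. A permutation is \emph{$\Sigma$-admissible} if it maps each orbit in $\Sigma$ onto itself. A \emph{scheme} for $(G,\Sigma)$ is a pair $(R,U)$ of disjoint $G$-invariant relations with the following properties.
\begin{itemize}
\item[(S1)] Every member of $U$ is balanced and has at least two elements. If both $x$ and $x^c$ lie in $R$, then $x$ is balanced.
\item[(S2)] $R\cup U$ contains none of the sets $\varnothing$, $\Omega$, $\{\alpha\}$, $\{\alpha\}^c$ with $\alpha\in\Sigma$.
\item[(S3)] For every $G$-invariant $S\subseteq U$, each $\Sigma$-admissible permutation preserving $R\cup S$ respects all sets outside $U$.
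\end{itemize}

\begin{Proposition}\label{p:scheme}
Every pair $(G,\Sigma)$ has a scheme.
\end{Proposition}

The proof is by induction on $n$, the case $n=1$ being trivial. It is completed in Section~\ref{s:intr}. Until then we assume the proposition for all smaller degrees.

To \emph{store} a value $c\in\{0,1,2\}$ at a set $x$ means to put $x$ into $R$ if $c=1$, to put $x^c$ into $R$ if $c=2$, and to put in neither if $c=0$. By (S1), any scheme stores a well-defined value at each small set.

\begin{Lemma}\label{l:code}
Suppose that $(G,\Sigma)$ has a scheme. Then there is a $G$-invariant function $f$, from the sets of size at most $n/2$ to $\{0,1,2\}$, such that every $\Sigma$-admissible permutation preserving $f$ respects all sets. It vanishes on $\varnothing$ and on the singletons in $\Sigma$.
\end{Lemma}

\begin{proof}
Let $W$ be the group of permutations that respect all sets outside $U$. It preserves $U$, and $(G,W)$ is tight. By Proposition~\ref{p:tight}, we can define $f$ on $U$ so that distinct $G$-orbits within one $W$-orbit get distinct values. On a small set let $f$ be the stored value. On the remaining middle sets let $f$ be the indicator function of $R$.

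A $\Sigma$-admissible permutation preserving $f$ preserves $R\cup S$, where $S$ consists of the members of $U$ with value $1$. So it lies in $W$. By the choice of $f$ on $U$, it also respects the members of $U$. The last assertion follows from (S2).
\end{proof}

Call a scheme \emph{one-sided} if each member of $R\cup U$ either meets every orbit in at most half of its points, or meets every orbit in at least half. For transitive groups this is automatic.

\begin{Lemma}\label{l:sigma}
If $(G,\Omega)$ has a one-sided scheme $(R,U)$, then $(G,\Sigma)$ has a scheme for every $\Sigma$.
\end{Lemma}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_p$ be the orbits outside $\Sigma$. For $1\le i<p$ and $\alpha\in\Omega_i\cup\cdots\cup\Omega_p$, put
$$t_i(\alpha)=\Omega_1\cup\cdots\cup\Omega_{i-1}\cup\{\alpha\}.$$
Neither this set nor its complement lies in $R\cup U$. For $i=1$ this is (S2). For $i>1$ the set contains one orbit and misses another.

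Add to $R$ all sets $t_i(\alpha)$ with $\alpha\in\Omega_i$. They miss $\Sigma\cup\Omega_p$, so (S1) holds, and (S2) holds for $\Sigma$. Moreover, $t_i(\alpha)$ lies in the new relation if and only if $\alpha\in\Omega_i$. Hence a $\Sigma$-admissible permutation preserving the new $R\cup S$ preserves $\Omega_1,\ldots,\Omega_{p-1}$ in turn, and then $\Omega_p$. It therefore preserves the added family and the old $R\cup S$, and (S3) follows.
\end{proof}

We also need a way to \emph{copy} a scheme of smaller degree. Let $H\le G$ act on a set $\Lambda$, and let $(R',U')$ be a scheme for the induced group and a set $\Sigma'\subseteq\Lambda$. Let $c:P(\Lambda)\to P(\Omega)$ be an $H$-equivariant injection that sends balanced sets to middle sets and satisfies
$$|c(y)|+|c(\Lambda\setminus y)|=n.$$
To copy the scheme along $c$, we do the following for every $y$ other than the sets excluded in (S2) for $\Sigma'$.
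\begin{itemize}
\item If $c(y)$ is small, store at it $1$ if $y\in R'$, $2$ if $\Lambda\setminus y\in R'$, and $0$ otherwise. This is unambiguous, since $y$ is not balanced.
\item If $c(y)$ is middle, put it into $R$ if $y\in R'$, and into $U$ if $y\in U'$.
\end{itemize}
For a $G$-invariant $S\subseteq U$, the family $S'=\{y\in U':c(y)\in S\}$ is $H$-invariant, and $R'\cup S'$ can be read off from $R\cup S$.

Two conventions apply below. First, auxiliary schemes and functions are chosen for representatives of $G$-orbits and transported by $G$, so that $R$ and $U$ are $G$-invariant. Second, in checking (S3) we may multiply the permutation $w$ by an element of $G$. So once $w$ is known to respect a set, we may assume that it fixes this set.

\section{Transitive groups}\label{s:tr}

\begin{Lemma}\label{l:sprim}
If $G$ is primitive, then $(G,\Omega)$ has a scheme.
\end{Lemma}

\begin{proof}
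If $G\ge A_n$, take $R=U=\varnothing$. Otherwise, if $G$ is the automorphism group of some $x^G$, then $2\le|x|\le n-2$, and we take $R=x^G$ and $U=\varnothing$.

For the exceptions in Theorem~\ref{th:sp}, let $U$ consist of all middle sets. Let $W_j$ be the group of permutations respecting all sets of size less than $j$. We claim that, for $2\le j<n/2$, each $W_j$-orbit of $j$-sets contains at most three $G$-orbits. Granting this, we store distinct values on these $G$-orbits. A permutation preserving $R\cup S$ then lies in $W_2,W_3,\ldots$ in turn, which gives (S3).

The groups $AGL(1,5)$, $PGL(2,5)$, $PSL(2,8)$, $P\Gamma L(2,8)$ and those of degree $8$ are transitive on $j$-sets for all $j<n/2$. For $j=2,3,\ldots$, the numbers of orbits are $2$ for $C_5$; $1,3$ for $7{:}3$; $1,2,3$ for $PSL(2,9)$; and $1,1,2$ for $PGL(2,9)$.

The groups $C_7$ and $3^2{:}4$ have three and two orbits on pairs. For them $W_3$ is the dihedral group of order $14$ and $S_3\wr S_2$, respectively, and contains $G$ with index $2$.

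The last three groups contain a sharply $2$-transitive group, $AGL(1,9)$ or $3^2{:}Q_8$. Their orbits on triples are the lines and the triangles of $AG(2,3)$, so $W_4=AGL(2,3)$. This group has two orbits on $4$-sets. The $72$ sets containing a line form a single $G$-orbit. The other $54$ sets form at most three, since a $4$-set has a stabilizer of order at most $4$ in the sharply $2$-transitive group.
\end{proof}

\begin{Lemma}\label{l:simp}
If $G$ is transitive and imprimitive, then $(G,\Omega)$ has a scheme.
\end{Lemma}

\begin{proof}
For $n=4$, take $R=\varnothing$ and let $U$ consist of all pairs. Assume $n\ge6$, and fix a system of $m$ minimal blocks of size $b\ge2$.

Call a set $x$ \emph{low} if it meets every block in at most $b/2$ points. For a low set $x$, let $h(x)$ be the number of blocks it halves, and let $I(x)$ be the set of the other blocks. For $y\subseteq I(x)$, let $x[y]$ be obtained by complementing $x$ inside the blocks of $y$. We write $x[B]$ for $x[\{B\}]$. Every subset of $\Omega$ is uniquely of the form $x[y]$. The scheme is built in four steps.

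\smallskip
\emph{Step 1: one marked block.} Let $B$ be a block, and let $z$ be a low set disjoint from $B$ with $h(z)=0$. If $z=\varnothing$ and $b\le4$, we do nothing. In that case $G_B$ is primitive on $B$, and hence transitive on its subsets of each size.

Otherwise, let $f_{B,z}$ be the function from Lemma~\ref{l:code} for the group induced by $G_{B,z}$ on $B$, with $\Sigma=\varnothing$. For a nonempty $u\subseteq B$ with $|u|\le b/2$, put $x=z\cup u$ and $p(x,B)=f_{B,z}(u)$. These values are recorded as follows.
\begin{itemize}
\item If $|u|=b/2$, store $p(x,B)$ at $x$.
\item If $|u|<b/2$, and $m\ge3$ or $z=\varnothing$, store $p(x,B)$ at $x[B]$.
\item In the remaining case there are two blocks $B_1,B_2$, both meeting $x$, and $h(x)=0$. Working modulo $3$, store
$$p(x,B_1)+p(x,B_2)\ \text{ at }x,\qquad p(x,B_1)-p(x,B_2)\ \text{ at }x[B_1].$$
\end{itemize}
The last rule does not depend on the numbering of the blocks, because $x[B_2]=x[B_1]^c$. The sum and the difference determine both values.

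\smallskip
\emph{Step 2: complementing blocks.} Let $x$ be low with $I(x)\ne\varnothing$. Define $\Sigma_x$ to be $I(x)$ if $x=\varnothing$, the set of blocks meeting $x$ if $x\ne\varnothing$ and $h(x)=0$, and $\varnothing$ if $h(x)>0$. Take a scheme $(R_x,U_x)$ for the group induced by $G_x$ on $I(x)$ and the set $\Sigma_x$, and copy it along $y\mapsto x[y]$.

Copying is legitimate. We have $|x[y]|+|x[I(x)\setminus y]|=n$. Also $|x\cap B|$ is constant on each $G_x$-orbit of blocks, so a balanced $y$ gives a middle set $x[y]$.

\smallskip
\emph{Step 3: several halved blocks.} Put into $U$ all sets that halve every block. For $2\le h<m$, let $W_h$ be the group of permutations that preserve the block system and respect all sets $x[y]$ with $h(x)<h$ and $|y|\le1$.

Let $x$ be low with $h(x)=h$. We claim that $x^{W_h}$ contains at most three $G$-orbits, and at most two if $b=2$. Choose a block $B$ halved by $x$, and let $W'$ be the stabilizer in $W_h$ of $B$ and $x\setminus B$. Suppose that $u\subseteq B$ does not halve $B$. Let $v$ be the union of $x\setminus B$ with the larger of $u$ and $B\setminus u$. Then $v=x'[B]$ with $h(x')=h-1$, so $W_h$ respects $v$. Since $B$ is the only block that $v$ meets in more than $b/2$ points, the stabilizer of $v$ in $W_h$ is $W'_u$. Thus $W'_uG=W_h$. The claim follows from Lemma~\ref{l:chart} and Proposition~\ref{p:tight}.

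At the low sets with $h(x)=h$, store values that distinguish the $G$-orbits within each $W_h$-orbit. If $b=2$, use only $0$ and $1$.

\smallskip
\emph{Step 4: the blocks.} So far no pair contained in a block has been used, nor has its complement. For $b=2,3$ this is due to the choice of $\Sigma_x$ and the omission in Step~1. For $b=4$ it is due to that omission. For $b\ge5$ such a pair is a low set with $h=0$ that meets only one block. Store $2$ at all these pairs.

If $m\ge3$, the pairs meeting two blocks carry only the values $0$ and $1$. So the pairs with value $2$ determine the blocks.

If $m=2$, then $b\ge3$, and the pairs meeting both blocks received values in Step~1. Rename the three values on these pairs so that $2$ occurs least often. The graph of pairs with value $2$ then consists of two cliques of size $b$, joined by a regular bipartite graph of degree $e\le b/3$. An edge inside a block lies in at least $b-2$ triangles. An edge between the blocks lies in at most $2e-2<b-2$. So again the blocks are determined.

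\smallskip
The steps do not interfere. Steps~1 and~3 store values only at low sets, and at sets $x[B]$ with $h(x)=0$ and $B$ meeting $x$. Step~2 leaves these sets and their complements alone. A complementary pair of non-middle sets is only ever filled by storing one value. Nothing is stored at sets of size $0$, $1$, $n-1$ or $n$, and $U$ consists of middle sets. This gives (S1) and (S2).

To prove (S3), let $w$ preserve $R\cup S$. By Step~4 it preserves the block system. Hence it preserves the function $p$ and the values stored in Step~3. We use the following observation.

\smallskip
$(*)$ \emph{If $B,z$ are as in Step~1 and $w$ respects $z[B]$, then for every $u\subseteq B$ it maps the pair $(z\cup u,B)$ into its $G$-orbit.}
\smallskip

Indeed, we may assume that $w$ fixes $z[B]$, and so fixes $B$ and $z$. It then preserves $f_{B,z}$, and Lemma~\ref{l:code} applies. In the case omitted from Step~1 the conclusion is immediate.

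We first show, by induction on $|x|$, that if $x$ is low and $h(x)=0$, then $w$ respects $x[y]$ for all $y\notin U_x$. For $x=\varnothing$ this is (S3) for $(R_x,U_x)$, since $G$ is transitive on the blocks. Let $x\ne\varnothing$, let $B$ be any block meeting $x$, and put $z=x\setminus B$. As $U_z$ contains no singletons, $w$ respects $z[B]$ by induction. By $(*)$, it maps $(x,B)$ into its $G$-orbit. So we may assume that $w$ fixes $x$, and it is then $\Sigma_x$-admissible on $I(x)$. Now (S3) for $(R_x,U_x)$ gives the claim.

Next we prove the same for $h(x)=h$ with $1\le h<m$, by induction on $h$. Here $\Sigma_x=\varnothing$, so it is enough to show that $w$ respects $x$. For $h=1$ this follows from $(*)$. For $h\ge2$ the previous stages show that $w\in W_h$, and it follows from the values stored in Step~3.

Every set not covered by these statements lies in $U$.
\end{proof}

\section{Intransitive groups}\label{s:intr}

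\begin{Lemma}\label{l:sintr}
If $G$ is intransitive, then $(G,\Omega)$ has a one-sided scheme.
\end{Lemma}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_r$ be the orbits. In this proof a set is \emph{low} if it meets each orbit in at most half of its points. A nonempty low set is uniquely $z\cup y$, where $\varnothing\ne y\subseteq\Omega_i$ and $z\subseteq\Omega_1\cup\cdots\cup\Omega_{i-1}$ for some $i$. For each $i$ and each such low set $z$, consider the group induced by $G_z$ on $\Omega_i$.

If $i=r$ and $z$ halves each of $\Omega_1,\ldots,\Omega_{r-1}$, take a scheme for this group with $\Sigma=\varnothing$, and copy it along $y\mapsto z\cup y$.

Otherwise, take the function $f$ from Lemma~\ref{l:code} for this group, with $\Sigma=\Omega_i$ if $z=\varnothing$ and $\Sigma=\varnothing$ if not. For every nonempty $y\subseteq\Omega_i$ with $|y|\le|\Omega_i|/2$, the set $z\cup y$ is small, and we store $f(y)$ at it.

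Only low sets and their complements are used. The middle sets used are balanced and have at least two elements, and all singletons get the value $0$. So the scheme is one-sided and satisfies (S1) and (S2).

Let $w$ preserve each orbit and $R\cup S$. By induction on $i$, it respects every low subset of $\Omega_1\cup\cdots\cup\Omega_i$ that is not in $U$. Indeed, given $z\cup y$ as above, we may assume that $w$ fixes $z$. It then preserves the function or relation chosen on $\Omega_i$, and Lemma~\ref{l:code} or (S3) applies.

A set that is not low becomes a small low set after complementation inside some orbits. This operation commutes with $w$ and with $G$, so $w$ respects such a set too.
\end{proof}

Together with Lemma~\ref{l:sigma}, Lemmas~\ref{l:sprim}, \ref{l:simp} and~\ref{l:sintr} complete the proof of Proposition~\ref{p:scheme}.

\section{Results}\label{s:res}

\begin{Theorem}\label{th:main}
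Every orbit closed permutation group is the symmetry group of a $3$-valued Boolean function. Thus
$$BGR(2)\subsetneq BGR(3)=BGR(4)=\cdots=BGR.$$
\end{Theorem}

\begin{proof}
Let $G$ be orbit closed. Apply Proposition~\ref{p:scheme} and Lemma~\ref{l:code} with $\Sigma=\varnothing$, and extend $f$ by $0$ to the large sets. The function is $G$-invariant, and each of its symmetries respects all sets. So its symmetry group is $G$. The first inclusion is proper by Proposition~\ref{p:E}.
\end{proof}

The construction also shows when the third value can be needed.

\begin{Theorem}\label{th:orbits}
If $G\in BGR\setminus BGR(2)$ has degree $n$, then every orbit of $G$ has length divisible by $4$, and $|G|\ge2^{n/2-1}$. Conversely, any positive multiples $n_1,\ldots,n_r$ of $4$ are the orbit lengths of some group in $BGR\setminus BGR(2)$. In particular, this class contains a transitive group of every degree divisible by $4$.
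\end{Theorem}

\begin{proof}
Let $(R,U)$ be a scheme for $(G,\varnothing)$, and let $W$ be the group of permutations respecting all sets outside $U$. The pair $(G,W)$ is tight. Suppose that $s(x)\le2$ for all $x$. Let $S$ contain one $G$-orbit from each $W$-orbit in $U$. A permutation preserving $R\cup S$ lies in $W$, so it preserves $S$ and respects all sets. Then $G\in BGR(2)$, a contradiction. Hence $s(x)=3$ for some $x$, and Proposition~\ref{p:tight} applies.

For the converse, apply Proposition~\ref{p:E} to the direct sum $P$ of the symmetric groups of degrees $n_1/4,\ldots,n_r/4$.
\end{proof}

We now obtain the corrected form of the dichotomy asserted in \cite{GK} and \cite{DS}.

\begin{Theorem}\label{th:simple}
Let $G$ be an orbit closed permutation group that is primitive, or simple as an abstract group. Then $G$ is a relation group, unless it is $PSL(2,7)$ of degree $8$.
\end{Theorem}

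\begin{proof}
Suppose that $G\notin BGR(2)$. The previous proof gives a tight pair $(G,W)$ with $s(x)=3$ for some $x$. In particular $[W:G]\ge3$. If $G$ is primitive, so is $W$, and Proposition~\ref{p:tight} gives the result.

Let $G$ be simple and not primitive. Its orbit lengths are divisible by $4$, so it is nonabelian, and $n\le2\log_2|G|+2$. It has a faithful primitive action of some degree $m\le n/2$, and $|G|>2^{m-1}$. So $G$ is alternating or one of the other groups in Theorem~\ref{th:ma}. Their subgroups of index at most $2\log_2|G|+2$ are given by \cite{At} and \cite[Theorem~5.2A]{DM}. Keeping the indices divisible by $4$ leaves three kinds of non-primitive action. In each, $W$ preserves the orbits of $G$ on points and on pairs.

\emph{Case 1: $G=A_5$ on the $12$ vertices of the icosahedron.} Then $W$ preserves the edges, so $[W:G]\le2$.

\emph{Case 2: $G=H^{(r)}$ with $r\ge2$, where $H$ is a natural alternating group, $PSL(2,7)$ of degree $8$, $M_{11}$ of degree $12$, $M_{12}$ or $M_{24}$.} Then $W$ preserves the matchings between the copies. So $W=L^{(r)}$, where $L$ has the same orbits on subsets as $H$. Either $H$ is alternating, or it is orbit closed by Theorem~\ref{th:sp} and Proposition~\ref{p:psl}. Again $[W:G]\le2$.

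\emph{Case 3: $G=M_{12}$ on two inequivalent orbits of length $12$.} As $M_{12}$ is orbit closed, $W\le M_{12}\times M_{12}$, and the diagonal subgroup $G$ is maximal in this product. So $W$ is the whole product. The sets with five points in each orbit then form a single $W$-orbit, of length $792^2>|G|$. This contradicts tightness.
\end{proof}

\emph{Remark.} Theorem~\ref{th:orbits} determines the possible orbit lengths in $BGR\setminus BGR(2)$, but not the groups themselves. The only members we know are $PSL(2,7)$ of degree $8$ and the groups $E(P)$ of Proposition~\ref{p:E}. We have not been able to prove that there are no others.

\end{document}
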